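\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf An elementary proof of the Hamilton--Jacobi limit\\ for the tail problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirrahimi, Barles, Perthame and Souganidis described the exponential behavior of solutions to a reaction--diffusion equation with square root absorption by an infinite sequence of state constraint problems. We give a short proof of their theorem. It rests on two explicit barriers and one lemma about concatenating paths, and uses neither viscosity solutions nor large deviations. The lemma also reduces the sequence of problems to a single one, in which the accumulated payoff must stay above the survival threshold. The convergence results for nonpositive, constant and positive growth rates follow directly, the last one under weaker assumptions.
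\end{abstract}

\noindent{\bf AMS Class. No}: 35B25, 35K57, 49L25, 92D15

\section{Introduction}

This note concerns the limit $\e\to0$ of $u_\e=\e\ln n_\e\in[-\infty,\infty)$, where
\begin{equation}\label{eq}
\begin{cases}
P_\e n_\e:=\e n_{\e,t}-\e^2\Delta n_\e=Rn_\e-(\beta_\e n_\e)^{1/2}&\text{in }\R^d\times(0,\infty),\\
n_\e=e^{u^0_\e/\e}&\text{on }\R^d\times\{0\},
\end{cases}
\qquad \beta_\e=e^{u_m/\e}.
\end{equation}
Here $R=R(x)$ is a growth rate and the constant $u_m$ is a survival threshold.

Without the square root, $u_\e$ converges to the solution $u^1$ of $u_t=|Du|^2+R$; see \cite{F,ES}. Sublinear absorption can make the solution vanish locally \cite{EK}. It was proposed in \cite{PG} as a way to keep exponentially small populations from driving the dynamics, and a different correction is studied in \cite{Ja}.

The limit of \eqref{eq} was analyzed by Mirrahimi, Barles, Perthame and Souganidis \cite{MBPS}. Their main result, Theorem 3.1, holds for rates of any sign. It bounds the limit from both sides by functions obtained from an iteration of control problems with state constraints. Their proof compares viscosity solutions in nonsmooth, time dependent domains. It also needs the minimality of each iterate among supersolutions, and a regularization argument of Barron--Jensen type for the maximum of two supersolutions. We know of no other proof for \eqref{eq}.

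The closest later work is that of Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT}, which treats a stochastic branching model by large deviations and moment estimates. There the bounds come from one variational problem, over paths whose accumulated payoff never falls below the threshold. Such problems arose earlier for branching Brownian motion \cite{BBHHR} and branching random walks \cite{Ma}; see \cite{Je} for a subcritical model. We take this formulation from these papers, but use none of their results.

Our argument consists of three observations.
\begin{itemize}
\item The payoff of a path grows at most at the rate $\sup|R|$. It is therefore enough to enforce the threshold on a fine grid of times. This handles both the iteration of \cite{MBPS} and the upper limit of $u_\e$.
\item One Gaussian supersolution controls the upper limit over a time step, and also forces it to be $-\infty$ wherever it is below $u_m$.
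\item Every path that stays above the threshold carries an explicit subsolution, supported in a shrinking tube.
\end{itemize}
The Gaussian barrier is classical, and the subsolution is a deterministic form of the tilting along a path that is customary in large deviation lower bounds.

We assume that, for some $M,C>0$,
\begin{equation}\label{H}
\begin{gathered}
|R|\le M,\qquad |R(x)-R(y)|\le M|x-y|,\\
u^0_\e\text{ is continuous},\qquad u^0_\e\le C,\qquad u^0_\e\to u_0\text{ locally uniformly in }\R^d.
\end{gathered}
\end{equation}
These are the standing hypotheses of \cite{MBPS}, except that $u_0$ need not be Lipschitz continuous or bounded below. By $n_\e$ we mean the nonnegative classical solution that is bounded on finite time intervals.

The only tool from parabolic theory is the maximum principle. It gives
\begin{equation}\label{apriori}
u_\e(x,t)\le C+Mt.
\end{equation}
Since $n\mapsto(R-M)n-(\beta_\e n)^{1/2}$ is nonincreasing, it also allows us to compare nonnegative classical sub- and supersolutions of \eqref{eq} in bounded space-time domains. Indeed, $e^{-(M+1)t/\e}$ times their difference cannot have a positive maximum off the parabolic boundary.

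Section \ref{general} contains the main theorem and its complete proof. Sections \ref{neg}--\ref{pos} deduce the three convergence theorems of \cite{MBPS}, and Section \ref{concl} comments on other absorption terms. Two borderline cases must be excluded from the statements printed in \cite{MBPS}, because they are false there. One is the initial time at points where $u_0<u_m$, and the other is treated in the Appendix.

Finally, we use the half-relaxed limits (see \cite{B}) on $\R^d\times[0,\infty)$,
\[
\ou(x,t)=\limsup_{\e\to0,\ (y,s)\to(x,t)}u_\e(y,s),\qquad
\uu(x,t)=\liminf_{\e\to0,\ (y,s)\to(x,t)}u_\e(y,s).
\]
By compactness, $u_\e$ converges uniformly on every compact set where $\ou=\uu$ is finite, and tends uniformly to $-\infty$ on every compact set where $\ou=-\infty$.

\section{General rate}\label{general}

A \emph{path} is an element $\gamma$ of $H^1([0,t];\R^d)$. Its \emph{payoff} at time $s\le t$ is
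\[
J_\gamma(s)=u_0(\gamma(0))+\int_0^s\Big(R(\gamma)-\frac{|\dot\gamma|^2}{4}\Big).
\]
With $\sup\emptyset=-\infty$, we define, for $a\in\R$,
\[
V_a(x,t)=\sup\{J_\gamma(t):\ \gamma(t)=x,\ J_\gamma>a\text{ on }[0,t]\},
\]
which is nonincreasing in $a$. Polynomial paths give the same supremum. Indeed, they are dense among the paths ending at $x$, the payoffs converge uniformly under $H^1$ convergence, and the constraint is strict.

Next we recall the iteration of \cite{MBPS}. For $\delta>0$, let $\Omega_0^\delta=\R^d\times[0,\infty)$ and, for $i\ge1$,
\begin{align*}
u_i^\delta(x,t)&=\sup\{J_\gamma(t):\ \gamma\in C^1,\ \gamma(t)=x,\ (\gamma(s),s)\in\Omega_{i-1}^\delta\text{ for all }s\in[0,t]\},\\
\Omega_i^\delta&=\{u_i^\delta>u_m-\delta\}.
\end{align*}
Thus $u_1^\delta=u^1$ is the value of the unconstrained problem. Since $u_i^\delta=-\infty$ outside $\Omega_{i-1}^\delta$, both the sets and the functions are nonincreasing in $i$. Put
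\[
U[u_0]=\lim_{\delta\to0}\lim_{i\to\infty}u_i^\delta,\qquad
\Omega[u_0]=\bigcap_{i,\delta}\Omega_i^\delta .
\]
By construction, $U[u_0]\ge u_m$ in $\Omega[u_0]$ and $U[u_0]=-\infty$ outside it. We write $U$ for $U[u_0]$.

\begin{theorem}\label{main}
Assume \eqref{H}. Then
\begin{equation}\label{ident}
U[u_0]=\inf_{a<u_m}V_a,
\end{equation}
\begin{equation}\label{upper}
\ou\le U[u_0]\quad\text{in }\R^d\times(0,\infty),\qquad \ou(\cdot,0)\le u_0,
\end{equation}
and, for every $\mu>0$,
\begin{equation}\label{lower}
U[u_0-\mu]+\mu\le V_{u_m}\le\uu\quad\text{in }\R^d\times[0,\infty).
\end{equation}
\end{theorem}

The bounds $\ou\le U[u_0]$ and $U[u_0-\mu]+\mu\le\uu$ are Theorem 3.1 of \cite{MBPS}. There the first is stated for $t\ge0$, although its proof concludes for $t>0$. If $u_0(x)\ge u_m$, then $U(x,0)=u_0(x)$, and \eqref{upper} covers the point $(x,0)$. If $u_0(x)<u_m$, then $U(x,0)=-\infty<u_0(x)\le\ou(x,0)$, so the bound cannot hold there.

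We need three lemmas, which are proved after the theorem. The first involves the Lax--Oleinik operator
\[
S_hw(x)=\sup\Big\{w(\xi(0))+\int_0^h\Big(R(\xi)-\frac{|\dot\xi|^2}4\Big):\ \xi\in H^1([0,h];\R^d),\ \xi(h)=x\Big\}.
\]

\begin{lemma}\label{chain}
Let $h>0$, $b\in\R$ and $w_0=u_0$. If $w_k:\R^d\to\{-\infty\}\cup(b,\infty)$ and $w_k\le S_hw_{k-1}$ for $k=1,\dots,N$, then $w_N\le V_{b-Mh}(\cdot,Nh)$.
\end{lemma}

\begin{lemma}\label{gauss}
Let $0<h\le t$ and $\rho\le M$, and let $B$ be the closed ball of center $x$ and radius $r>0$. If, for some $t'>t$ and all small $\e$, we have $P_\e n_\e\le\rho n_\e$ in $B\times(t-h,t']$, then
\begin{equation}\label{step}
\ou(x,t)\le\max\Big\{\rho h+\sup_{y\in B}\Big[\ou(y,t-h)-\frac{|x-y|^2}{4h}\Big],\ \ C+Mt-\frac{r^2}{4h}\Big\}.
\end{equation}
Moreover, $\ou(\cdot,0)\le u_0$.
\end{lemma}

\begin{lemma}\label{tube}
We have $V_{u_m}\le\uu$ in $\R^d\times[0,\infty)$.
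\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The iteration.} Fix $\delta$, drop it from the notation, and let $b=u_m-\delta$. We claim that, for $N\ge1$,
\begin{equation}\label{sandwich}
V_b(x,t)\le u_{N+1}(x,t)\le V_{b-Mt/N}(x,t).
\end{equation}
For $t=0$ the three terms coincide, so let $t>0$.

Take a $C^1$ path with $J_\gamma>b$. If its graph lies in $\Omega_{i-1}$, then $u_i(\gamma(s),s)\ge J_\gamma(s)>b$ for all $s$, so it lies in $\Omega_i$. Hence it lies in every $\Omega_i$, which gives the first inequality.

For the second, let $h=t/N$ and $w_0=u_0$. For $k\ge1$, let $w_k=u_k(\cdot,kh)$ where this exceeds $b$, and $w_k=-\infty$ elsewhere. If $\gamma$ is a competitor for $u_k(y,kh)$ and $s=(k-1)h$, then
\[
J_\gamma(s)\le w_{k-1}(\gamma(s)).
\]
This is an equality for $k=1$, and for $k\ge2$ it holds because the graph of $\gamma$ lies in $\Omega_{k-1}\subset\Omega_{k-2}$. Therefore $w_k\le S_hw_{k-1}$. Since $u_{N+1}(\cdot,t)\le w_N$, Lemma \ref{chain} gives \eqref{sandwich}. Letting $N\to\infty$ and then $\delta\to0$, we obtain \eqref{ident}.

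\smallskip
\emph{Step 2. The lower bound.} Replacing $u_0$ by $u_0-\mu$ lowers every payoff by $\mu$. So \eqref{ident} yields $U[u_0-\mu]+\mu=\inf_{a<u_m+\mu}V_a\le V_{u_m}$, and \eqref{lower} follows from Lemma \ref{tube}.

\smallskip
\emph{Step 3. The upper bound.} We first recover a fact observed in \cite{MBPS}:
\begin{equation}\label{gap}
\text{if }t>0\text{ and }\ou(x,t)<u_m,\text{ then }\ou(x,t)=-\infty.
\end{equation}
Indeed, for some $c>0$ and all small $\e$, we have $u_\e\le u_m-2c$ in a fixed neighborhood of $(x,t)$. There $P_\e n_\e\le(M-e^{c/\e})n_\e$. Hence \eqref{step} holds for a fixed small $r$, all small $h$ and \emph{all} $\rho\le M$. Let $\rho\to-\infty$, and then $h\to0$.

Now fix $t>0$, $a<u_m$ and $r>0$ so small that $b:=u_m-3Mrt>a$. Choose $h=t/N$ so small that
\[
b-Mh\ge a\qquad\text{and}\qquad C+Mt-\frac{r^2}{4h}<u_m.
\]
For $1\le k\le N$ and any $x$, apply \eqref{step} at $(x,kh)$ with $\rho=\max_BR$. By \eqref{gap}, $\ou(x,kh)$ is either $-\infty$ or larger than the second term of the maximum. In both cases it is bounded by the first term. Since $R\ge\rho-2Mr$ on the segment from any $y\in B$ to $x$, we get
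\[
\ou(\cdot,kh)\le S_h\big[\ou(\cdot,(k-1)h)\big]+2Mrh.
\]
Together with \eqref{gap} and $\ou(\cdot,0)\le u_0$, this shows that the functions $w_k=\ou(\cdot,kh)-2Mrkh$, $1\le k\le N$, satisfy the hypotheses of Lemma \ref{chain}. Therefore
\[
\ou(\cdot,t)\le V_a(\cdot,t)+2Mrt.
\]
We let $r\to0$ and use \eqref{ident} to conclude.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{chain}]
We show by induction on $k\ge1$ that $w_k\le V_{b-Mh}(\cdot,kh)$. Let $b<\lambda<w_k(x)$. There is an arc $\xi$ from some point $y$ to $x$ such that
\[
w_{k-1}(y)+\int_0^h\Big(R(\xi)-\frac{|\dot\xi|^2}4\Big)>\lambda.
\]
If $k=1$, let $\gamma=\xi$. Otherwise, use the induction hypothesis to reach $y$ at time $(k-1)h$ by a path whose payoff stays above $b-Mh$ and ends above $w_{k-1}(y)-\eta$, and let $\gamma$ be this path followed by $\xi$. For small $\eta>0$ we have $J_\gamma(kh)>\lambda$. Since $J_\gamma'\le M$, on the last arc
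\[
J_\gamma\ge J_\gamma(kh)-Mh>b-Mh.
\]
Hence $V_{b-Mh}(x,kh)>\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
Let $\lambda$ exceed the right side of \eqref{step}, and let $\sigma>0$ be small. On $Q=B\times[t-h,t+\sigma]$ set
\[
\tau=t+2\sigma-s,\qquad
\Phi(y,s)=\lambda+\rho(s-t)+\frac{|y-x|^2}{4\tau},\qquad
W_\e=\tau^{-d/2}e^{\Phi/\e}.
\]
Then $P_\e W_\e=\rho W_\e$, and $\e\ln W_\e\to\Phi$ uniformly on $Q$. If $\sigma$ is small enough, the choice of $\lambda$ gives
\begin{align*}
\Phi(y,t-h)&=\lambda-\rho h+\frac{|y-x|^2}{4(h+2\sigma)}>\ou(y,t-h)&&\text{for }y\in B,\\
\Phi(y,s)-Ms&\ge\lambda-Mt-(M-\rho)\sigma+\frac{r^2}{4(h+2\sigma)}>C&&\text{for }y\in\partial B.
\end{align*}
In view of \eqref{apriori}, $\Phi>\ou$ on the parabolic boundary of $Q$. This set is compact, so $W_\e\ge n_\e$ on it for small $\e$. The maximum principle extends the inequality to $Q$, and hence $\ou(x,t)\le\Phi(x,t)=\lambda$.

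For the last assertion use the same barrier with $t=h=0$, $\rho=M$ and any $\lambda>\max_Bu_0$. For small $\sigma$, and then small $\e$, it lies above $n_\e$ on the bottom of $Q$ by \eqref{H} and on the side by \eqref{apriori}. Thus $\ou(x,0)\le\max_Bu_0$, and we let $r\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tube}]
Let $\gamma$ be a polynomial path with $\gamma(t)=x$ and $J_\gamma>u_m$ on $[0,t]$. By continuity, for some $T>t$ and all small $\eta>0$, we have $J_\gamma(s)-\eta(1+s)\ge u_m+2\eta$ on $[0,T]$. With $z=y-\gamma(s)$, define
\[
\psi(y,s)=J_\gamma(s)-\eta(1+s)-\tfrac12\dot\gamma(s)\cdot z,\qquad
\phi(y,s)=r^2\Big(1-\frac{s}{2T}\Big)-|z|^2 .
\]
Fix $r\in(0,1]$ so small that, for $|z|\le r$ and $0\le s\le T$,
\[
\psi\ge u_m+\eta,\qquad \psi(y,0)<u_0(y),\qquad
\psi_s-|D\psi|^2=R(\gamma)-\eta-\tfrac12\ddot\gamma\cdot z\le R(y).
\]
Consider $w=\phi\,e^{\psi/\e}$ in the tube $\mathcal T=\{\phi>0,\ 0\le s\le T\}$. Since $\Delta\psi=0$,
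\[
e^{-\psi/\e}P_\e w=(\psi_s-|D\psi|^2)\phi+\e(\phi_s-2D\psi\cdot D\phi)-\e^2\Delta\phi
\le R\phi-\frac{\e r^2}{2T}+2d\e^2 .
\]
Also $(\beta_\e w)^{1/2}\le e^{\psi/\e}e^{-\eta/(2\e)}$, because $\phi\le1$ and $\psi\ge u_m+\eta$. Therefore, for small $\e$,
\[
P_\e w-Rw+(\beta_\e w)^{1/2}\le e^{\psi/\e}\Big(-\frac{\e r^2}{2T}+2d\e^2+e^{-\eta/(2\e)}\Big)\le0 .
\]
The subsolution $w$ vanishes on the side of $\mathcal T$ and, for small $\e$, lies below $n_\e$ at $s=0$. Hence $w\le n_\e$ in $\mathcal T$. As $\phi(x,t)>0$ and $t<T$, it follows that
\[
\uu(x,t)\ge\psi(x,t)=J_\gamma(t)-\eta(1+t).
\]
Let $\eta\to0$ and take the supremum over $\gamma$.
\end{proof}

The proof of the main theorem is complete. For the applications we record that
\begin{equation}\label{max}
U(x,t)=\sup\{J_\gamma(t):\ \gamma(t)=x,\ J_\gamma\ge u_m\text{ on }[0,t]\},
\end{equation}
and that the supremum is attained when $U(x,t)>-\infty$. The inequality $\ge$ is clear from \eqref{ident}. Conversely, if $U(x,t)>-\infty$, choose paths $\gamma_j$ ending at $x$ with $J_{\gamma_j}>u_m-1/j$ and $J_{\gamma_j}(t)>U(x,t)-1/j$. Then $\frac14\int_0^t|\dot\gamma_j|^2\le C+Mt-u_m+1$, so a subsequence converges, uniformly and weakly in $H^1$, to a path $\gamma$. Along it, $J_\gamma(s)\ge\limsup_jJ_{\gamma_j}(s)$ for every $s$. Thus $\gamma$ is admissible in \eqref{max} and $J_\gamma(t)\ge U(x,t)$.

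By Theorem \ref{main}, $u_\e\to-\infty$ locally uniformly in $\{U=-\infty,\ t>0\}$. To obtain locally uniform convergence to $U$ in $\{U>u_m\}$, it suffices to check that
\begin{equation}\label{crit}
V_{u_m}=U\quad\text{in }\{U>u_m\}.
\end{equation}
This is automatic at $t=0$. We verify it for $t>0$ in the three cases considered in \cite{MBPS}.

\section{Nonpositive growth rate}\label{neg}

\begin{theorem}\label{thneg}
Assume \eqref{H} and $R\le0$. Then $u_\e\to u^1$ locally uniformly in $\{u^1>u_m\}$, and $u_\e\to-\infty$ locally uniformly in $\{u^1<u_m,\ t>0\}$.
\end{theorem}

This is what is proved in \cite[Theorem 2.1]{MBPS}. The statement there extends the second limit to the points with $u^1=u_m$ outside the closure of $\{u^1>u_m\}$. The Appendix shows that it can fail at such points. Since the classical value function $u^1$ is continuous, the finite limit tends to $u_m$ at the boundary of $\{u^1>u_m\}$ in $\{t>0\}$.

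\begin{proof}
Payoffs are nonincreasing in time, so the constraint $J_\gamma>a$ reduces to $J_\gamma(t)>a$. Hence $V_a=u^1$ where $u^1>a$, and $V_a=-\infty$ elsewhere. Apply Theorem \ref{main}.
\end{proof}

\section{Constant rate}\label{const}

In this section and the next we set $O=\{u_0>u_m\}$ and assume that
\begin{equation}\label{O}
\overline O=\{u_0\ge u_m\}.
\end{equation}

\begin{theorem}\label{thconst}
Assume \eqref{H} and \eqref{O}, and let $R$ be constant. For $t>0$ put
\[
G(x,t)=\sup_{y\in\overline O}\Big\{u_0(y)+Rt-\frac{|x-y|^2}{4t}\Big\}.
\]
Then, for $t>0$, we have $\Omega[u_0]=\{G\ge u_m\}$ and $U=G$ in this set. Moreover, $u_\e\to U$ locally uniformly in $\{U>u_m\}\cup\{U=-\infty,\ t>0\}$.
\end{theorem}

This is \cite[Theorem 4.1]{MBPS}, with the proviso about $t=0$ explained after Theorem \ref{main}. As there, the point is that segments are optimal.

\begin{proof}
Replace a path by the segment with the same ends, run at constant speed. The initial payoff is unchanged, the final one does not decrease, and the payoff becomes affine in time. So the constraint need only be checked at the two ends. The supremum defining $G$ is attained if $O\ne\emptyset$, and the formulas follow from \eqref{max} and \eqref{O}. By continuity, $G$ is also the supremum over $y\in O$. When $G>u_m$, nearly optimal segments issued from $O$ satisfy the strict constraint, which proves \eqref{crit}.
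\end{proof}

\section{Strictly positive rate}\label{pos}

\begin{theorem}\label{thpos}
Assume \eqref{H}, \eqref{O} and $R>0$ on $\overline O$. Then $u_\e\to U$ locally uniformly in $\{U>u_m\}$.
\end{theorem}

Theorem 5.1 of \cite{MBPS} asserts convergence in $\bigcup_{\mu>0}\Omega[u_0-\mu]$, which is contained in $\{U>u_m\}$ by \eqref{ident} and \eqref{lower}. It assumes that $\inf_{\R^d}R>0$ and that, for small $\mu>\delta>0$, there are radii $r_{\delta,\mu}$ with $\lim_{\mu\to0}\lim_{\delta\to0}r_{\delta,\mu}=0$ such that
\[
u_0(y)>u_m-\delta\quad\Longrightarrow\quad\sup_{|z-y|\le r_{\delta,\mu}}u_0(z)>u_m-\delta+\mu.
\]
This condition implies \eqref{O}, so Theorem \ref{thpos} contains that result. The idea of delaying a path comes from \cite[Appendix C]{MBPS}. Here we make up the delay at the end of the path.

\begin{proof}
Let $t>0$ and $U(x,t)>u_m$, and let $\gamma$ be optimal in \eqref{max}. Then $y=\gamma(0)\in\overline O$, so $R(y)>0$. Choose $t_0\in(0,t)$ such that $J_\gamma>u_m$ on $[t_0,t]$, and let $0<h<t-t_0$.

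Take $z\in O$ so close to $y$ that the payoff of the segment from $z$ to $y$, run in time $h$, is increasing and ends above $u_0(y)$. This is possible because, as $z\to y$, its derivative tends uniformly to $R(y)$ and its final value tends to $u_0(y)+hR(y)$.

Follow this segment, then $\gamma|_{[0,t_0]}$, and finally $\gamma|_{[t_0,t]}$ with its speed multiplied by $\kappa=(t-t_0)/(t-t_0-h)$. The new path reaches $x$ at time $t$, and its payoff exceeds $u_m$ on the first two pieces. On the third, at the point corresponding to $\gamma(s)$, the payoff is at least
\[
J_\gamma(s)-(\kappa-1)\int_{t_0}^t\Big(M+\frac{|\dot\gamma|^2}4\Big)=J_\gamma(s)-O(h).
\]
For small $h$ the strict constraint therefore holds throughout, and $V_{u_m}(x,t)\ge U(x,t)-O(h)$. This proves \eqref{crit}.
\end{proof}

\section{Conclusions}\label{concl}

For a rate of any sign, the two bounds of \cite{MBPS} are the values of one variational problem, with the constraint $J_\gamma>u_m$ for the lower bound and $J_\gamma\ge u_m$ for the upper one. They agree at $(x,t)$ whenever the monotone function $a\mapsto V_a(x,t)$ is continuous at $u_m$, hence for all but countably many thresholds. A similar remark is made in \cite{CMMT} for the stochastic model.

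Besides its sign and monotonicity, the absorption term entered the proof through two estimates only: the one giving \eqref{gap}, and the bound on $(\beta_\e w)^{1/2}$ in Lemma \ref{tube}. For the term $\beta_\e^{1-p}n^p$ with $0<p<1$, these hold with $e^{c/\e}$ replaced by $e^{2(1-p)c/\e}$ and $e^{-\eta/(2\e)}$ replaced by $e^{-(1-p)\eta/\e}$. All the theorems above therefore remain true for every such $p$, with the same limits.

\appendix
\section{A plateau at the threshold}

Let $R=0$ and $u^0_\e=u_m+\theta_\e$, with constants $\theta_\e\to0$. Then $u^1=U=u_m$ and $V_{u_m}=-\infty$ everywhere, and the solution of \eqref{eq} is
\[
n_\e(x,t)=\beta_\e\Big(e^{\theta_\e/(2\e)}-\frac t{2\e}\Big)_+^2 .
\]
For $\theta_\e=0$ we get $u_\e=-\infty$ when $t\ge2\e$. For $\theta_\e=\sqrt\e$ we get $u_\e\to u_m$ locally uniformly, although $\{u^1>u_m\}$ is empty. Thus both bounds of Theorem \ref{main} can be attained with the same $u_0$, and Theorem \ref{thneg} cannot be extended to the interior of $\{u^1=u_m\}$.

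\end{document}
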